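# Exact Power Law for Stochastic Coherence in Coupled Map Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a logistic coupled map lattice driven by identical noise, simulations have shown that the number of coherent structures falls as a power of their length and peaks at an intermediate noise strength $W$. We prove both effects for rings of large prime size, in the limit of small structure parameter. For $W$ at or near $1/2$ and $1$ the length exponent is $\alpha=1+\gamma(W)$, where $\gamma$ solves a one-site eigenvalue problem. It equals $3/2$ at both of these values and is smaller just above $1/2$. For every $1/2<W<2/3$, structures of all lengths are more abundant than at $1/2$ and $1$ by a diverging factor. We also obtain an exact lifetime distribution. At fixed structure parameter and any lattice size, we show that the length distribution falls no faster than a power for all $1/2\le W\le1$.

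---

Noise that acts identically on all sites can create order in a chaotic coupled map lattice (CML). Roy and Amritkar [1,2] found numerically that the number of coherent structures of length $l$ in a logistic CML behaves as $l^{-\alpha}$. They also found that abundance, mean length and mean lifetime peak near noise strength $0.6$, and named this *stochastic coherence*. To our knowledge neither the power law nor the peak has been derived.

Related theory concerns the distance between two trajectories under common noise. This distance has power-law statistics, with an exponent fixed by the moment Lyapunov function [3,4]. Kuramoto and Nakao [5] used the same multiplicative mechanism to explain spatial correlations under long-wave forcing. The closest rigorous result we know is that of Goverse, Homburg and Lamb [6], who bound the probability that two trajectories are close between two multiples of a power. They treat circle maps without critical points, and leave critical points and higher dimensions open. Here we treat the full nonlinear lattice and derive the distribution of lengths.

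The model has $L$ sites and evolves by

$$x_{t+1}=y_t+\eta_t \pmod 1,\qquad y_t=JF(x_t). \tag{1}$$

Here $F(x)=\mu x(1-x)$ acts on each site, and $(Jx)(j)=(1-\varepsilon)x(j)+\frac\varepsilon2[x(j-1)+x(j+1)]$. The $\eta_t$ are independent, uniform on $[-W,W]$, and common to all sites. References [1,2] do not say how the variables are returned to the unit interval. We reduce modulo 1, as in [7].

We take $1/2\le W\le1$ and put $w=2W-1$. Modulo 1, the noise has the density

$$g(\eta)=\frac{1+\mathbf 1\{|\eta-\frac12|\le \frac w2\}}{1+w},\qquad \tfrac12\le g\le2 .$$

Unless stated otherwise, $\mu=4$, $0<\varepsilon<1$, and the lattice is a ring whose size is a prime $L\ge L_0(\varepsilon)$. With $\theta=2\pi/L$, the eigenvalues of $J$ are $\rho_k=1-\varepsilon+\varepsilon\cos k\theta$. We choose $L_0$ large, so that in particular $\rho=\rho_1\ge0.98$ and $\tilde\rho=\max_{2\le k\le L-2}|\rho_k|<\rho$.

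A bond is *coherent* if $|x(j)-x(j+1)|\le\delta$, where $\delta$ is the structure parameter. As in [1], a *structure* is a maximal run of at least three sites joined by coherent bonds.

Call $y$ *generic* if, for every $i$, the number $\sum_j y(i+j)\cos\theta j$ is not a subset sum of the $L$ numbers $\cos\theta j$. This excludes finitely many hyperplanes, which contain the synchronised states. A *stationary state* is a stationary law of $y_t$ carried by generic configurations. We show below that, for Lebesgue-almost every $x_0$, every limit of the time-averaged laws is such a state. Let $N_\delta(l)$ be the mean number of structures of length at least $l$ in a stationary state.

The exponent is defined through an operator on continuous functions on the circle,

$$T_pf(m)=\int_0^1 g(\xi-m)\,|F'(\xi)|^{-p}f(F(\xi))\,d\xi .$$

For $0\le p<1$ it is compact and strictly positive. By the Krein–Rutman theorem its spectral radius $\Lambda(p)$ is a simple eigenvalue, with a positive eigenfunction $h_p$ and an eigenmeasure of full support. The function $\ln\Lambda$ is convex by Hölder's inequality, $\Lambda(0)=1$, and $\Lambda(p)\to\infty$ as $p\to1$.

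For any interval $I$ of length at most 1 and any real $\eta_*$, rearrangement gives

$$\int_I g(\eta)\,|8(\eta-\eta_*)|^{-p}\,d\eta\le\Gamma(p):=\frac{4^{-p}}{1-p}\,\frac{1+w^{1-p}}{1+w}. \tag{2}$$

Hence $\Lambda\le\Gamma$, with equality at $W=1/2$ and $W=1$. The tangent at $w=0.26$ gives $w^{0.9}\le0.03+1.03w$, so $\Gamma(0.1)<0.997<\rho^{0.1}$. The equations

$$\Lambda(\gamma_L)=\rho^{\gamma_L},\qquad \Lambda(\gamma)=1 \tag{3}$$

therefore have unique positive roots. Convexity gives $0.1<\gamma_L\le\gamma<1$ and $\gamma-\gamma_L=O(L^{-2})$.

Our main results are the following.

**Theorem 1.** *There is an absolute constant $w_0>0$ with the following property. Let $W\in[1/2,1]$ lie within $w_0$ of $1/2$ or $1$. In any stationary state the limits $N(l)=\lim_{\delta\to0}\delta^{-\gamma_L}N_\delta(l)$ exist. There is $K>0$ such that, for $3\le l\le L/2$,*

$$2\Big[\sin\frac{\pi(l-1)}L\Big]^{-\gamma_L}-\Big[\cos\frac\pi L\Big]^{-\gamma_L}\le\frac{N(l)}K\le2\Big[\sin\frac{\pi(l-2)}L\Big]^{-\gamma_L}-1 . \tag{4}$$

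*The limiting mean length $\bar l$ lies between two constant multiples of $L^{1-\gamma}$, uniformly in $L$.*

For $1\ll l\ll L$, Eq. (4) reads $N(l)\simeq2K(L/\pi l)^{\gamma}$. This is the cumulative form of the law $n(l)\propto l^{-\alpha}$, with

$$\alpha=1+\gamma(W).$$

**Theorem 2.** *(a) $\gamma(1/2)=\gamma(1)=1/2$, whereas $\gamma(W)<1/2$ for $1/2<W<2/3$. For small $w$, $\gamma\le\frac12-cw^{3/4}$ with an absolute $c>0$.*

*(b) For every $W\in[1/2,1]$, every $p>\gamma_L$ and all small $\delta$,*

$$c\,\delta^{p}\le N_\delta(L)\le N_\delta(3)\le C\delta^{1/10}.$$

Together these theorems establish stochastic coherence. Fix $W\in(1/2,2/3)$, for instance the value $0.6$ of [1], and take $L$ large. For every $l$, the number $N_\delta(l)$ then exceeds its values at $W=1/2$ and $W=1$ by a factor that diverges as a power of $1/\delta$. For $W$ just above $1/2$, $\alpha$ is below its value $3/2$ at the two ends, and $\bar l$ is larger by a power of $L$.

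The third result holds at fixed $\delta$ and covers the lattices simulated in [1].

**Theorem 3.** *Let $W\in[1/2,1]$, $0<\mu\le4$ and $0\le\varepsilon\le1$. Allow any $L$, open or periodic boundaries, and any initial condition. At every time $t\ge C(\delta)\ln l$, a given block of $l\ge3$ sites lies inside one structure with probability at least $c(\delta)\,l^{-a}$, where $a$ is an absolute constant. If $\mu<4$, the probability is at least $c(\delta,\mu)$ for $t\ge C(\delta,\mu)$, whatever $l$ and $L$ are.*

In the proofs, primes on $y$ and on quantities derived from it denote the next time step. Positive constants $c,C$ may depend on $L$, $\varepsilon$, $W$ and the exponents in use, unless stated otherwise.

We begin with Theorem 2(a), which expresses how noise weakens the instability of the homogeneous state. At the two ends $\Lambda(p)=4^{-p}/(1-p)$, so $\gamma=1/2$.

For other $W$ put $z=2\xi-1$, and let $\nu_0$ be the probability measure $\frac14|z|^{-1/2}dz$ on $[-1,1]$. Then $(1+w)\Lambda(1/2)$ is the growth rate of the iterates of

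$$\mathcal Tf(z)=\int f\,d\nu_0+\int_{\mathcal B(z)}f\,d\nu_0,\qquad \mathcal B(z)=[-2z^2-w,\,-2z^2+w] \pmod 2 .$$

Choose $z_0\ge w$ with $2z_0^2\le w$. Always $\nu_0(\mathcal B(z))\ge w/2$. For $|z|\le z_0$, the set $\mathcal B(z)$ contains $[-w,w-2z_0^2]$, which lies in $[-z_0,z_0]$. Define

$$\beta(z)=\tfrac12\Big(\sqrt w+\sqrt{w-2z_0^2}\Big)\ \text{ for }|z|\le z_0,\qquad \beta(z)=\tfrac w2\ \text{ otherwise}.$$

Let $\bar\beta=\int\beta\,d\nu_0$ and $f=1/(1+\bar\beta-\beta)$. Jensen's inequality gives $\int f\,d\nu_0\ge1$. Since $f$ takes its larger value on $[-z_0,z_0]$, we get $\mathcal Tf\ge1+\beta f=(1+\bar\beta)f$. Thus

$$\Lambda(1/2)\ge\frac{1+\bar\beta}{1+w}.$$

The choice $z_0=w$ gives $\bar\beta=w+\frac w2(\sqrt{1-2w}-\sqrt w)$. This exceeds $w$ for $0<w<1/3$, so $\gamma<1/2$ there. The choice $z_0=\sqrt{w/2}$ gives $\bar\beta\ge2^{-5/4}w^{3/4}$. By convexity and (2), the slope of $\ln\Lambda$ on $[\gamma,1/2]$ has an absolute upper bound. This proves Theorem 2(a).

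To pass from one site to the lattice, we must exclude the possibility that coherence arises more cheaply through accidental cancellations. This is where $L$ needs to be prime.

Let $c_0\cdot x=2x(0)-x(1)-x(-1)$ and $c_n=\rho^{-n}J^nc_0$. These vectors are even in $j$ and have zero sum. They converge to a nonzero multiple $c_\infty$ of $\cos\theta j$. For $0\le n\le\infty$, let $\Omega_n$ be the set of subset sums $c_n(S)=\sum_{j\in S}c_n(j)$, and put

$$D_n(y)=\operatorname{dist}(c_n\cdot y,\ \Omega_n).$$

For prime $L$, the only rational linear relation among the $L$th roots of unity is that their sum vanishes. So if $c_\infty(S)=c_\infty(S')$, the even part of $\mathbf 1_S-\mathbf 1_{S'}$ is constant, and then $c_n(S)=c_n(S')$ for all $n$. Taking $S'$ empty and looking at $j=0$ shows that $c_\infty(S)\ne0$ for nonempty proper $S$. Hence there are $n_0$ and $\sigma>0$ such that, for $n_0\le n\le\infty$, distinct points of $\Omega_n$ are at least $\sigma$ apart, and $|c_n(S)|\ge\sigma$ for nonempty proper $S$.

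Given $y$, the points $-y(j)$ cut the circle of noise values into at most $L$ arcs. On each arc, $x=y+\eta \pmod 1$ equals $y-\mathbf 1_S$ plus a constant vector, for a fixed set $S$. Since $F$ is quadratic and $c_{n+1}$ has zero sum, $c_n\cdot y'=\rho\,c_{n+1}\cdot F(x)$ is an *affine* function of $\eta$ on the arc. Its slope is

$$-8\rho\,[\,c_{n+1}\cdot y-c_{n+1}(S)\,],$$

which is at least $8\rho D_{n+1}(y)$ in modulus. Summing over the arcs and over the points of $\Omega_n$ gives, for $0<p<1$ and any set $E$ of noise values,

$$\mathbb E[D_n(y')^{-p};\ \eta\in E]\le C|E|^{1-p}D_{n+1}(y)^{-p}. \tag{5}$$

For $n\ge n_0$ more is true. On passing from one arc to another, a nonempty proper set of sites wraps around, so the two slopes differ by at least $8\rho\sigma$. Thus at most one arc $I$ has slope below $\sigma/2$ in modulus, and its image comes within $\sigma/4$ of at most one point of $\Omega_n$. All other arcs and points contribute a bounded amount. For any weight $0\le\varphi(\eta)\le1$ we obtain, with some arc $I$ and some real $\eta_*$,

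$$\mathbb E[D_n(y')^{-p}\varphi]\le[\rho D_{n+1}(y)]^{-p}\int_I g\,|8(\eta-\eta_*)|^{-p}\varphi\,d\eta+C . \tag{6}$$

We use such bounds through the following principle. Suppose that nonnegative functions $V_n$ satisfy

$$\mathbb E\,V_n(y')\le\lambda V_{n+1}(y)+C, \tag{7}$$

with one $\lambda<1$ for $n_0\le n\le\infty$ and with some finite $\lambda$ for $n<n_0$. Suppose also that $V_n(y_0)$ stays bounded as $n\to\infty$ for generic $y_0$. This will hold because $D_n(y_0)\to D_\infty(y_0)>0$. Iteration gives $\limsup_t\mathbb E\,V_n(y_t)\le C$, independently of $y_0$. Truncation and Fatou's lemma then give $\langle V_n\rangle\le C$, where brackets denote the average in any stationary state.

By (2), (5) and (6), the principle applies to $D_n^{-1/10}$ for every $W\in[1/2,1]$. The map $y\mapsto y'$ is continuous for each $\eta$, because $F(0)=F(1)$. So limits of time-averaged laws are stationary. The moment bound for the continuous function $D_\infty$ and its rotations shows that they are carried by generic configurations.

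If sites $-1,0,1$ of $x$ are joined by coherent bonds, then $D_0(y)\le|c_0\cdot x|\le2\delta$. Markov's inequality now gives the upper bound in Theorem 2(b).

We next describe the motion near the homogeneous state. Let the *spread* $d$ be the length of the shortest arc containing all $y(j)$ modulo 1. Always $d'\le4d$. A longest noise arc, which we call the *main arc*, has length $1-d$. On it

$$x=\xi+u,\qquad \xi=m+\eta \pmod 1,$$

where $m$ and the zero-mean vector $u$ depend only on $y$, and $\max u-\min u=d$. With $s=F'(\xi)\in[-4,4]$, we have exactly

$$y'=F(\xi)+J(su-4u^2),\qquad\text{so}\quad d'\le(|s|+4d)\,d . \tag{8}$$

For small $d$, $u'$ is the zero-mean part of $y'$, and $m'=F(\xi)+O(d^2)$. In the Euclidean norm, $\|u'\|\le\rho(|s|+4d)\|u\|$. Also $D_n(y)\le|c_n\cdot u|$, with equality when $n\ge n_0$ and $d$ is small.

This gives the lower bound in Theorem 2(b). Let $\xi_1,\xi_2,\dots$ be a noisy one-site orbit with $\xi_1$ uniform, and let $\Pi_n=\prod_{j\le n}\rho|F'(\xi_j)|$. For $\gamma_L<p_1<p<1$, Eq. (3) shows that $\mathbb E\,\Pi_n^{-p_1}\to\infty$. Hence there are $n$ and $G\ge2$ with

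$$\Pr(\Pi_n<1/G)>2G^{-p},$$

since otherwise these moments would be bounded. The inequality persists when the event is restricted to a suitable compact subset of $(0,1)^n$.

If $\|u\|\le\delta_1$ with $\delta_1$ small, the lattice follows each orbit in this subset for $n$ steps and stays on main arcs. Since $g\ge1/2$, $\|u\|$ then shrinks by the factor $G$ with probability at least $G^{-p}$. Theorem 3, whose proof is independent, gives $\Pr(\|u\|\le\delta_1)>0$. Repetition and stationarity yield

$$\Pr(\|u\|\le\delta)\ge c\,\delta^p\qquad(p>\gamma_L). \tag{9}$$

When $\|u\|\le\delta/2$ and $\eta$ is on the main arc, the whole ring is one structure. Theorem 2 follows.

For Theorem 1 we must control the term $u^2$ in (8). We claim that there are absolute constants $d_0>0$ and $0<r\le1/10$ such that (7) holds for

$$V_n=D_n^{-q}\min(d,d_0)^r,\qquad q=\tfrac12+0.9\,r .$$

For $n<n_0$ this follows from (5) and $d'\le4d$. For $n\ge n_0$ use (6) with $\varphi=\min(d',d_0)^r$, and first set $g=1$ and $\rho=1$. There are three cases.

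1. If $d\ge d_0$, then $|I|\le1-d_0$. The factor multiplying $V_{n+1}$ is at most $4^{-q}(1-d_0)^{1-q}/(1-q)$.
2. If $d<d_0$ and $I$ is not the main arc, then $|I|\le d_0$. The factor is at most $4^{r-q}d_0^{1-q}/(1-q)$.
3. If $d<d_0$ and $I$ is the main arc, then by (8) the factor is at most the supremum over real $s_*$ of
$$\Phi(r,s_*)=\frac18\int_{-4}^4|s-s_*|^{-q}\,(|s|+4d_0)^r\,ds .$$

The first two factors are below 1 at $r=0$, and hence for small $r$. In the third case $\Phi(0,s_*)\le1$, with equality only at $s_*=0$. Moreover, as $d_0\to0$,

$$\partial_r\Phi(0,0)=\frac18\int_{-4}^4|s|^{-1/2}\big[\ln(|s|+4d_0)-0.9\ln|s|\big]\,ds\ \longrightarrow\ 0.1\,(\ln4-2)<0 .$$

Fix $d_0$ so that this derivative is negative. Both $\Phi$ and $\partial_r\Phi$ are continuous, and $\Phi\to0$ uniformly as $|s_*|\to\infty$. So $\sup_{s_*}\Phi<1$ for small $r>0$, and we fix such an $r$.

Restoring $g$ and $\rho$ changes the three factors by at most an absolute multiple of $\|g-1\|_{L^3}+1-\rho$. This follows from Hölder's inequality, since $q<2/3$. The change is small when $W$ is near $1/2$ or $1$ and $L$ is large, which proves the claim. Since $\Lambda(p)$ lies between the extremes of $T_p1$, we can also choose $w_0$ and $L_0$ so that $|\gamma_L-\frac12|\le r/100$. Therefore

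$$\langle D_n^{-q}d^{\,r}\rangle\le C,\qquad q\ge\gamma_L+0.89\,r . \tag{10}$$

Any term $D_n^{-p}d^{\,r_1}$ with $p\le q$ and $r_1\ge r$ is at most $CV_n$. All errors below have this form.

We also need an elementary estimate. For a norm $\|\cdot\|_*$ on $\mathbb C=\mathbb R^2$, complex numbers $A\neq0$ and $B$, and $0<\operatorname{Re}p<1$,

$$\int_{-4}^4\Big|\,\|sA-B\|_*^{-p}-\|sA\|_*^{-p}\Big|\,ds\le C|A|^{-\operatorname{Re}p}\min\big(1,|B/A|\big)^{1-\operatorname{Re}p}, \tag{11}$$

locally uniformly in $p$. For $|s|\le2\|B\|_*/\|A\|_*$, integrate the two terms separately, using $|sA-B|\ge|A|\,|s-\operatorname{Re}(B/A)|$. For larger $|s|$, use the mean value theorem.

We now show that a lattice containing a structure is almost always close to a single long wave. Write

$$u(j)=\operatorname{Re}(Ae^{i\theta j})+v(j),$$

with $v$ orthogonal to the Fourier modes $0,\pm1$. Since $\tilde\rho<\rho$, we can choose $0<b\le r/10$ with

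$$\lambda_1=\Lambda(\gamma_L+b)\,\rho^{-\gamma_L-b}\,(\tilde\rho/\rho)^{r/2}<1 .$$

Put $p=\gamma_L+b+r/2$, $h=h_{\gamma_L+b}$, and

$$Z_n=D_n^{-p}\,\|v\|^{r/2}\,h(m).$$

Note that $p+r/4\le q$. Let $d_1$ be a small constant. By (5), the case $d\ge d_1$ and the noise values off the main arc contribute at most $CV_{n+1}(y)$ to $\mathbb E\,Z_n(y')$. In the remaining case, (8) gives for $n\ge n_0$

$$D_n(y')=\rho D_{n+1}(y)\,|s-s_*|,\qquad |s_*|\le\frac{Cd^2}{D_{n+1}(y)},$$

$$\|v'\|^{r/2}\le\big(\tilde\rho\,|s|\,\|v\|\big)^{r/2}+Cd^{\,r}.$$

The term $Cd^{\,r}$ contributes at most $CV_{n+1}$. By (11), replacing $s_*$ by 0 in the other term costs at most

$$CD_{n+1}^{-p}\,d^{\,r/2}\,(d^2/D_{n+1})^{r/4}\le CV_{n+1}.$$

Replacing $h(m')$ by $h(F(\xi))$ costs a factor that tends to 1 as $d_1\to0$. What remains is at most $\lambda_1Z_{n+1}(y)$, by the eigenvalue equation for $h$.

Hence $\mathbb E\,Z_n(y')\le\lambda Z_{n+1}(y)+CV_{n+1}(y)$ with $\lambda<1$. For $n<n_0$, (5) and the bound on $\|v'\|$ give the same inequality with a finite $\lambda$. So $Z_n+C_1V_n$ satisfies (7) for large $C_1$, and $\langle Z_n\rangle\le C$. Markov's inequality, applied to this bound and to (10), gives

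$$\begin{aligned}\Pr\big(D_n\le C\delta,\ \|v\|>\delta^{1+b/r}\big)&=O(\delta^{\gamma_L+b/2}),\\ \Pr\big(D_n\le C\delta,\ \eta\text{ off the main arc}\big)&=O(\delta^{q}).\end{aligned} \tag{12}$$

It remains to find the law of the amplitude $A$. Let $\nu$ be the probability eigenmeasure of $T_{\gamma_L}$. We claim that for every norm there is $K_*>0$ such that, for continuous $f$,

$$\big\langle f(m);\ \|A\|_*\le\delta\big\rangle=\big[K_*\,\nu(f)+o(1)\big]\,\delta^{\gamma_L}. \tag{13}$$

We follow Goldie's idea of comparing a stationary law with one step of its linearisation [8], in the Mellin-transform form familiar from [9]. Two classical facts are needed [10]. Let $X>0$ be a bounded random variable and $f\ge0$ a bounded weight.

* *Landau's theorem.* The abscissa of convergence of $\langle fX^{-p}\rangle$, if finite, is a singular point.
* *The Wiener–Ikehara theorem.* Suppose $\langle fX^{-p}\rangle$ converges for $\operatorname{Re}p<p_0$, where $p_0>0$. If it extends continuously to $\operatorname{Re}p=p_0$ after subtracting $\kappa/(p_0-p)$, then $\delta^{-p_0}\langle f;X\le\delta\rangle\to\kappa/p_0$.

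By approximation it suffices to take $f\ge0$ in the space $H$ of Hölder functions of exponent $1/4$. For $0<\operatorname{Re}p<2/3$, $T_p$ maps bounded functions to Hölder functions of exponent $1/3$. It is therefore a compact analytic family on $H$.

Put $M_p(f)=\langle\|A\|_*^{-p}f(m)\rangle$. This is finite for $\operatorname{Re}p\le1/10$, because $|A|\ge cD_\infty$. In that range stationarity gives

$$M_p\big((1-\rho^{-p}T_p)f\big)=R_p(f),$$

$$R_p(f):=\Big\langle\mathbb E\big[\|A'\|_*^{-p}f(m')\,\big|\,y\big]-\|\rho A\|_*^{-p}\,T_pf(m)\Big\rangle .$$

For small $d$, on the main arc, $A'=\rho(sA-B)$ with $|B|\le Cd^2$. Write $p_1=\operatorname{Re}p$. The expression averaged in $R_p$ is at most $C\|f\|_H$ times

$$D_\infty^{-p_1}\Big[(d^2/D_\infty)^{r/2}+d^{1/2}+d^{\,1-p_1}\Big].$$

The first term comes from (11), and the second from $f(m')-f(F(\xi))$. The third comes from (5), and covers the other arcs and the case where $d$ is not small. For $0<p_1<\gamma_L+r/4$ all three are at most $CV_\infty$, so $R_p$ is analytic in this strip. By the analytic Fredholm theorem,

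$$M_p=R_p\circ(1-\rho^{-p}T_p)^{-1}$$

continues meromorphically to the strip.

There is no pole for $0<\operatorname{Re}p<\gamma_L$, where $\rho^{-p}T_p$ has spectral radius below 1. By Landau's theorem $M_p(f)$ converges there.

Suppose that $\rho^{-p}T_pf=f\neq0$ with $p=\gamma_L+i\omega$. Integrating $|f|\le\rho^{-\gamma_L}T_{\gamma_L}|f|$ against $\nu$ forces equality. Since $g>0$, the function $|F'(\xi)|^{-i\omega}f(F(\xi))$ must have constant phase. Then $f$ has constant phase too, so $\omega=0$.

At $p=\gamma_L$ the eigenvalue 1 is simple, and by convexity it has nonzero derivative in $p$. The pole of $M_p(f)$ is thus at most simple, with residue proportional to $\nu(f)$. The Wiener–Ikehara theorem gives (13) with $K_*\ge0$. If $K_*$ were zero, Landau's theorem would make $M_p(1)$ finite for some $p>\gamma_L$, contradicting (9). This proves (13).

We can now count structures. For a block of at least two consecutive bonds, let $\|A\|_*$ be the largest difference of the wave $\operatorname{Re}(Ae^{i\theta j})$ across these bonds. This is a norm. Coherence of the block forces a rotation of $D_0$ to be $O(\delta)$, and $\|A\|_*\le\delta$ forces $D_\infty=O(\delta)$. By (12) and (13), these two events differ by probability $o(\delta^{\gamma_L})$. The number of structures of length at least $l$ is a linear combination of indicators of such block events. Hence $N(l)$ exists and can be computed from the pure wave.

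Put $X=2|A|\sin(\theta/2)/\delta$ and $\psi=2\arcsin\min(1,1/X)$. Bond $j$ of the wave is coherent when $X|\sin(\theta(j+\frac12)+\arg A)|\le1$. So the coherent bonds are those in two opposite arcs of angular width $\psi$. By (13) there is $K>0$ such that

$$\Pr(\psi\ge k\theta)\sim K\delta^{\gamma_L}\,[\sin(\pi k/L)]^{-\gamma_L},\qquad 0<k\le L/2 .$$

Each arc holds at least $l-1$ bonds if $\psi\ge(l-1)\theta$, and fewer if $\psi<(l-2)\theta$. The two runs are separate if $\psi<\pi-\theta$, and they form one structure if $\psi=\pi$. The number of structures of length at least $l$ therefore lies between

$$2\cdot\mathbf 1\{\psi\ge(l-1)\theta\}-\mathbf 1\{\psi\ge\pi-\theta\}\quad\text{and}\quad2\cdot\mathbf 1\{\psi\ge(l-2)\theta\}-\mathbf 1\{\psi=\pi\}.$$

Averaging gives (4). Finally, $\bar l=2+\sum_{l\ge3}N(l)/N(3)$. By (4) and the monotonicity of $N$, the sum is of order $KL$, while $N(3)$ is of order $KL^\gamma$. This completes the proof of Theorem 1.

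The same limit determines lifetimes. We define the lifetime $\tau$ as the duration of an unbroken spell of coherence of a fixed block of at least three sites. This differs from [2], where each structure is tracked as it evolves.

By (13), given coherence, $U=\|A\|_*/\delta$ has the limiting distribution function $x^{\gamma_L}$ on $[0,1]$ and is independent of $m$. One step multiplies $U$ by $\rho|s|$. The mean lifetime is the reciprocal of the exit probability, so as $\delta\to0$

$$\frac1{\bar\tau}=\iint g(\xi-m)\,\big(1-|\rho F'(\xi)|^{-\gamma_L}\big)_+\,d\xi\,\nu(dm).$$

At $W=1/2$ and $W=1$ this gives $\bar\tau=4\rho(1-\gamma_L)/\gamma_L$, which tends to 4 for large $L$. For small $w>0$, Theorem 2(a) and $\|g-1\|_{L^1}\le2w$ give $1/\bar\tau\le\frac14-cw^{3/4}+2w<\frac14$. So the mean lifetime also rises above its value at both ends.

At the two ends the whole distribution is explicit. The density of $U$ on entry into coherence is the density of $U$ minus that of $\rho|s|U$. By (3), this difference is constant on $[0,1]$. Hence $-\ln U$ starts as a unit exponential variable, and each step adds an independent one and subtracts $\ln4\rho$.

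Let $P_i$ count the points of a unit Poisson process in $[0,i\ln4\rho]$. Then $\tau\ge n$ means that $P_i\le i$ for all $i<n$. This has $4\rho$ times the probability that $P_i<i$ for all $1\le i\le n$. By the ballot theorem [11], the latter event has conditional probability $(1-P_n/n)_+$ given $P_n$. Thus

$$\Pr(\tau\ge n)=4\rho\ \mathbb E\Big(1-\frac{P_n}n\Big)_+\sim C\,n^{-3/2}\Big(\frac{e\ln4\rho}{4\rho}\Big)^n,$$

where the last step uses Stirling's formula. This is the form known from on–off intermittency [12]. The base tends to $0.942$ for large $L$.

We turn to fixed $\delta$ and prove Theorem 3. As in temporal Griffiths phases [13], a favourable run of noise of logarithmic duration produces a power law. The point is to construct such a run for an arbitrary configuration.

Suppose that certain *good* sites have $y$-values in an arc of length $\ell<1$. With probability at least $\ell(1-\ell)/8$, the noise brings the centre of the arc within $\ell(1-\ell)/8$ of $1/2$. The good sites then satisfy

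$$|2x-1|\le\ell\,[1+(1-\ell)/4]\le\ell^{3/4}.$$

So their values of $F$ lie in an interval of length $\ell^{3/2}$. The same holds for $y'$ at every good site whose neighbours are good. Call this a *squeeze*.

Now suppose that all but $N$ sites of a window lie in an arc of length $1/2$. Divide the complementary arc into $k$ equal parts. One part holds at most $N/k$ sites, and all other sites lie in an arc of length $1-1/(2k)$. Apply $n$ squeezes, where $n$ is the least integer with $(3/2)^n\ge2k$. The arc then has length at most $1/2$ again. The window has lost $n$ sites at each end, and at most $(2n+1)N/k$ of its sites are exceptional.

Fix $k$ so large that $(2n+1)/k\le1/2$. Each such cycle halves $N$ and has probability at least $2^{-a}$, for an absolute $a$. Start with a window of $l+C(\delta)\ln l$ sites around the block, or with the part of it that the lattice contains. After $\log_2l+C(\delta)$ cycles no exceptional site is left. A number of further squeezes that depends only on $\delta$ brings the arc below length $\min(\delta,1/2)$. With probability at least $1/4$, the next noise value does not split this arc at 0. This proves the first claim. If $\mu<4$, all $y$-values already lie in an arc of length $\mu/4$, and no cycles are needed. This proves the second.

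These bounds also control the mean time $\bar T$ until the whole lattice first becomes coherent, for which [1] reports powers of $1/\delta$ and of $L$. On a prime ring with $W=1/2$ or $1$ and generic initial data,

$$\bar T=\delta^{-\gamma_L+o(1)} .$$

The upper bound holds because the construction behind (9) takes $O(\ln(1/\delta))$ steps from any state. For the lower bound, (2) and (6) keep $\mathbb E\,D_\infty(y_t)^{-p}$ bounded for every $p<\gamma_L$, so that $\Pr(T\le t)\le Ct\delta^p$. The waiting-time exponent and the length exponent are therefore related by $\alpha=1+\gamma$.

At fixed $\delta$, Theorem 3 gives $\bar T\le C(\delta)L^a\ln L$, and a bound independent of $L$ when $\mu<4$. Reference [1] reports similar behaviour for all $\mu$ between 3.6 and 4. Under rule (1) with $W\ge1/2$, the growth of $\bar T$ with $L$ must saturate for every $\mu<4$.

In conclusion, the power law and the peaks of stochastic coherence can be derived from the lattice equations. The amplitude of the longest wave has a power-law distribution, and the flat regions at its crest and trough turn this into a power law in length with $\alpha=1+\gamma(W)$. Wrapping the noise adds weight to the shifts that return the critical point to itself, and this lowers $\gamma$.

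Several questions remain open. The exact law (4) is proved for prime rings and for $W$ in two windows whose width we have not estimated, although the excess abundance is proved on all of $(1/2,2/3)$. We have not located the maximum, shown that it is unique, or treated $W<1/2$. Theorem 1 takes $\delta\to0$ at fixed $L$, so it does not predict the value $\alpha\approx2.2$ measured in [1] at $\delta=10^{-4}$ and $L=10^4$. For large $L$ at fixed $\delta$, Theorem 3 rules out decay faster than a power but does not determine the exponent.
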